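\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Growth of simply connected minimal surfaces]{Total curvature and area growth of simply connected minimal surfaces in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on a complete simply connected minimal surface immersed in Heisenberg space other than a vertical plane, the total absolute curvature of intrinsic balls grows at least like the square root of the radius. This rate is optimal. We also show that the intrinsic area growth exponent is at least $13/6$, and at least $5/2$, which is optimal, if the Gauss map attains horizontal directions finitely many times. In particular, Manzano's theorem that entire minimal graphs have neither finite total curvature nor quadratic area growth extends to all these surfaces, which need not be graphs, stable, embedded or proper.
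\end{abstract}

\maketitle

\section{Introduction}

The Heisenberg space $\Nil(\tau)=\mathbb{E}(0,\tau)$, $\tau\neq0$, fibers over the Euclidean plane. Its simplest minimal surfaces are the vertical planes, i.e., the preimages of straight lines, which are flat. It also contains a large family of entire minimal graphs, classified by Fern\'andez and Mira~\cite{FM}.

Manzano, P\'erez and Rodr\'iguez~\cite{MPR} conjectured that none of these graphs has quadratic intrinsic area growth. Manzano~\cite[Thm.~1.1]{Man26} has recently proved this, together with the equivalent fact that they have infinite total curvature. His proof uses the graph hypothesis throughout: it provides a dual entire spacelike graph in Minkowski space~\cite{Lee}, whose convexity makes the Gauss curvature negative. Our purpose is to retain only the topology of an entire graph, and to find how fast curvature and area must then grow. We write $K$ for the Gauss curvature and $B_R$ for the intrinsic ball of radius $R$ about a fixed point $o$.

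\begin{theorem}\label{thm:K}
Let $\Sigma$ be a complete simply connected minimal surface immersed in $\Nil(\tau)$, $\tau\neq0$. If $\Sigma$ is not a vertical plane, then
\[\liminf_{R\to\infty}\frac{1}{\sqrt R}\int_{B_R}|K|\,\df A>0.\]
There is such a surface for which the corresponding upper limit is finite.
\end{theorem}

Enneper's surface shows that nothing similar holds if $\tau=0$. The extremal surface in Theorem~\ref{thm:K} is an analogue of it (Example~\ref{ex}).

Since $K$ may change sign, Theorem~\ref{thm:K} gives no lower bound for the area, and a separate argument is needed. The left-invariant Gauss map $N:\Sigma\to\Sp^2$ takes values in the equator $\Sp^1$ exactly where the tangent plane is vertical.

\begin{theorem}\label{thm:A}
Let $\Sigma$ be as in Theorem~\ref{thm:K}, and not a vertical plane.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$, we have $\area(B_R)\geq R^{13/6-\varepsilon}$ for large $R$.
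\item[(b)] If $N^{-1}(e)$ is finite for all $e$ in a subset of $\Sp^1$ of positive length, then $\area(B_R)\geq cR^{5/2}(\log R)^{-3}$ for some $c>0$ and large $R$.
\end{enumerate}
\end{theorem}

Example~\ref{ex} satisfies the hypothesis of (b), and its balls have area comparable to $R^{5/2}$. Hence the exponent in (b) is optimal, and the cubic growth conjectured for entire graphs by Manzano and Nelli~\cite{ManNel}, which we do not address, fails among simply connected surfaces. We do not know the best exponent in (a), which lies between $13/6$ and $5/2$, nor whether the logarithm in (b) can be removed.

The Daniel correspondence~\cite{Dan} takes a simply connected surface with constant mean curvature $H$ in $\mathbb{E}(\kappa,\tau)$, where $4H^2+\kappa=0$ and $\kappa\neq4\tau^2$, to a minimal surface in $\Nil(\sqrt{H^2+\tau^2})$. It preserves the metric and the angle function, so we obtain the following version of the critical case of~\cite[Cor.~1.2]{Man26}, with simple connectivity in place of stability.

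\begin{corollary}
A complete simply connected surface with critical constant mean curvature immersed in $\mathbb{E}(\kappa,\tau)$ is a vertical cylinder, provided that it has finite total curvature or quadratic intrinsic area growth. In particular, vertical planes are the only such surfaces in $\Nil(\tau)$, and horocylinders are the only ones in $\mathbb{H}^2\times\R$.
\end{corollary}

Both theorems rest on one observation. The dual surface in Minkowski space becomes singular at vertical points, but its null coordinates remain smooth and obey a maximum principle. This prevents $N$ from being too close to a constant along a closed curve surrounding $o$ (Proposition~\ref{prop:key}). Slow growth of the curvature or of the area produces a curve violating this bound. Simple connectivity and the maximum principle are combined in a related way by Colding and Minicozzi~\cite{CM} for minimal disks in Euclidean space.

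The paper is organized as follows. Section~\ref{sec:prelim} contains the structure equations, the bound along closed curves and the example. Theorem~\ref{thm:K} is proved in Section~\ref{sec:K}, and Theorem~\ref{thm:A} in Section~\ref{sec:A}.

\section{Preliminaries}\label{sec:prelim}

From now on, $\Sigma$ is a complete simply connected minimal surface in $\Nil(\tau)$, and $r$ is the distance to $o$ in $\Sigma$. The letters $c,C$ denote positive constants, which are universal unless otherwise stated. Multiplying lengths by $\lambda$ changes $\tau$ into $\tau/\lambda$, and a reflection changes its sign, so it suffices to prove the theorems for $\tau=\frac12$. We keep a general $\tau>0$ for the moment in order to rescale.

\subsection{The Gauss map}
We model $\Nil(\tau)$ as $\R^3$ with the metric $\df x^2+\df y^2+(\df z+\tau(y\,\df x-x\,\df y))^2$ and the projection $\pi(x,y,z)=(x,y)$. Vectors are identified with their components in the orthonormal frame $E_1=\partial_x-\tau y\partial_z$, $E_2=\partial_y+\tau x\partial_z$, $E_3=\partial_z$. If $V$ has constant components, then
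\begin{equation}\label{eq:conn}
\overline\nabla_UV=\tau\,U\times V-2\tau U_3\,E_3\times V.
\end{equation}
The unit normal thus becomes a map $N:\Sigma\to\Sp^2$, see~\cite{Dan2}. Let $\nu=N_3$, $T=E_3-\nu N$, $JU=N\times U$, and let $A$ be the shape operator. We denote by $\eta$ the operator norm of $\df N$. We use the Gauss equation, the derivative of $T$~\cite{Dan}, and the Jacobi equation~\cite[\S2.2]{Man26}:
\begin{equation}\label{eq:known}
K=\det A+\tau^2-4\tau^2\nu^2,\quad \nabla_UT=\nu(AU-\tau JU),\quad \Delta\nu=(2K+4\tau^2\nu^2)\nu.
\end{equation}

\begin{lemma}\label{lem:S}
There is a symmetric traceless tensor $S$, with eigenvalues $\pm q$, $q\geq0$, such that $\df N=S+\tau\nu^2J$. Moreover,
\begin{gather}
\eta=q+\tau\nu^2,\qquad \det\df N=\tau^2\nu^4-q^2,\qquad\nabla\nu=ST-\tau\nu^2JT,\label{eq:dN}\\
-K=q^2-\tau^2\nu^4+2\tau\langle\nabla\nu,JT\rangle+4\tau^2\nu^2,\qquad \Delta q^2\geq4Kq^2.\label{eq:K}
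\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{eq:conn}, $\df N(U)=-AU+\tau JU-2\tau\langle U,T\rangle JT$. We can write $\langle U,T\rangle JT=BU+\frac12|T|^2JU$, where $B$ is symmetric and traceless with $BT=\frac12|T|^2JT$. Since $|T|^2=1-\nu^2$, the first claim holds with $S=-A-2\tau B$, and~\eqref{eq:dN} follows. The formula for $K$ is obtained by inserting $-\det A=q^2+2\tau\langle ST,JT\rangle+\tau^2|T|^4$ in~\eqref{eq:known}. Finally, $S$ is a constant multiple of the imaginary part of the Abresch--Rosenberg differential, which is holomorphic (see~\cite{AR} and~\cite[\S2.3]{Man26}). Hence $\Delta\log q=2K$ where $q\neq0$, which gives the last inequality.
\end{proof}

\subsection{A maximum principle}
By~\eqref{eq:known}, the derivative $\nu(JA+\tau\,\mathrm{Id})$ of $JT$ is symmetric. So there is $v\in C^\infty(\Sigma)$ with
\[\nabla v=JT=N\times E_3,\qquad\Delta v=2\tau\nu.\]
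For a graph, $v$ is the height function of the dual surface~\cite{Lee}. Given $e\in\Sp^1$, set $e^\perp=e\times E_3$ and $f_e=v-\langle\pi,e^\perp\rangle$. We have
\[|\nabla f_e|^2=(1-\nu^2)+(1-\langle N,e^\perp\rangle^2)-2\langle N,e\rangle=(1-\langle N,e\rangle)^2.\]
Minimality and~\eqref{eq:conn} give $\Delta\langle\pi,e^\perp\rangle=-\langle\overline\nabla_Ne^\perp,N\rangle=2\tau\nu\langle N,e\rangle$. Therefore,
\begin{equation}\label{eq:f}
\Delta f_e=2\tau\nu\,|\nabla f_e|,
\end{equation}
and both $f_e$ and $-f_e$ satisfy the maximum principle. In particular, $\Sigma$ is not compact, so it is diffeomorphic to a plane.

\begin{proposition}\label{prop:key}
Let $\tau=\frac12$, and assume that $\Sigma$ is not a vertical plane. There is $c_0=c_0(\Sigma,o)>0$ such that, for all $R\geq1$, every piecewise smooth Jordan curve $\Gamma\subset B_R$ enclosing $B_1$ satisfies
\[\int_\Gamma\Bigl(R\eta+\frac1R\Bigr)\geq c_0\sqrt R.\]
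\end{proposition}

\begin{proof}
If $f_e$ were constant on $B_1$, then $N\equiv e$ there, and $\Sigma$ would be a vertical plane by unique continuation. Hence $F=\min_e\osc_{B_1}f_e>0$, and $\osc_\Gamma f_e\geq F$ for all $e$ by~\eqref{eq:f}. In particular, the length $L$ of $\Gamma$ is at least $F/2$.

Put $m=\int_\Gamma\eta$, so that $\int_\Gamma\nu^2\leq2m$. We may assume that $m<\min\{\frac14,\frac F{64}\}$, since the claim is clear otherwise. Then $|\nu|<\frac12$ on $\Gamma$, for if not, $|\nu|\geq\frac14$ on all of $\Gamma$ and $m\geq L/32$. Parametrize $\Gamma$ by arclength and write $N=\sqrt{1-\nu^2}\,e+\nu E_3$ along it, where now $e$ is variable and $\int|e'|\leq2m$. Let $p=\pi(\Gamma)-\pi(\Gamma(0))$. Then
\[|p|\leq2R,\qquad|\langle p',e\rangle|\leq|\nu|,\qquad v'=\sqrt{1-\nu^2}\,\langle p',e^\perp\rangle.\]
By integrating the derivative of $\langle p,e\rangle$, we get $|\langle p,e\rangle|\leq Y:=\sqrt{2Lm}+4Rm$. Since $(e^\perp)'$ is parallel to $e$, the function $\phi=v-\langle p,e^\perp\rangle$ satisfies $|\phi'|\leq\nu^2+Y|e'|$. Moreover, $e(0)^\perp=\cos\alpha\,e^\perp+\sin\alpha\,e$ with $|\alpha|\leq2m$. Thus, up to an additive constant, $f_{e(0)}$ differs from $\phi$ by at most $4Rm^2+2mY$. Consequently,
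\[F\leq\osc_\Gamma f_{e(0)}\leq C(m+m^{3/2}L^{1/2}+Rm^2)\leq C(\mu+\mu^2)/R,\]
where $\mu=Rm+L/R$. The statement follows.
\end{proof}

\subsection{Distance functions}
Let $u$ be the distance to a finite set $P\subset\Sigma$. Off the cut locus, we have polar coordinates $(t,\theta)$ about the points of $P$, with $u=t$ and $\df A=G\,\df t\,\df\theta$. The equation $G''=-KG$ yields $(G/t)'=-t^{-2}\int_0^tsKG\,\df s$, whence
\begin{equation}\label{eq:polar}
\int_0^\ell|(G/t)'|\,\df t\leq\int_0^\ell|K|G\,\df t,\qquad\lim_{t\to0}G/t=1,
\end{equation}
along any minimizing segment of length $\ell$. In particular, we recover the classical bound
\begin{equation}\label{eq:fiala}
\area(B_s(p))\leq\frac{s^2}2\Bigl(2\pi+\int_{B_s(p)}|K|\Bigr).
\end{equation}
For almost every $s$, the set $\{r=s\}$ is a finite union of disjoint piecewise smooth Jordan curves~\cite{Hartman}. We call $\Gamma_s$ the one that encloses $B_s$.

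\subsection{An extremal surface}

\begin{example}\label{ex}
Let $\tau=\frac12$. Write $a=\sinh s$, $b=\cosh s$ and $\theta=\tanh\frac s2$, and define $X:\R^2\to\Nil(\frac12)$ by
\[X(s,t)=\Bigl(\tfrac12\bigl(a-s+(1-t^2)\theta\bigr),\ t\theta,\ \tfrac t4\bigl(1+\tfrac{t^2}3-(s+a)\theta\bigr)\Bigr).\]
In the frame $\{E_i\}$, we find
\[X_s=\frac{(b^2-t^2,\,2t,\,-2ta)}{2(1+b)},\qquad X_t=\frac{(-2ta,\,2a,\,1+t^2-a^2)}{2(1+b)}.\]
So $X$ is conformal, with metric $\mu^2(\df s^2+\df t^2)$ and normal given by
\[\mu=\frac{t^2+b^2}{2(1+b)},\qquad N=\frac{(2t,\,t^2+a^2-1,\,2a)}{t^2+b^2}.\]
The third components of $X_s$ and $X_t$ show that $\dv T=0$. As $\dv T=2H\nu$ on any surface with mean curvature $H$, the immersion is minimal. Each horizontal direction is attained at most once. We claim no novelty for the surface itself: $N$ is a stereographic image of the classical harmonic map $t+i\sinh s$, and an incomplete graph of this type, with the vertical axis in its closure, is described by Daniel~\cite[\S8]{Dan2}. What we need is its growth.

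Take $o=(0,0)$. Since $\mu\geq\max\{|t|/2,b/4\}$, the metric is complete and $r\geq\frac14\max\{t^2,|a|\}$. By moving first along the curve $b=|t|$, where $\mu\leq|t|$, and then with $t$ constant, we get $r\leq C(t^2+b)$. Thus, for large $R$, the ball $B_R$ lies between two rectangles $\{t^2\leq\lambda R,\ b\leq\lambda R\}$, with $\lambda=c$ and $\lambda=C$. Integrating $\mu^2$ shows that $\area(B_R)$ is comparable to $R^{5/2}$. Furthermore,
\[K\mu^2=\frac1{1+b}-\frac{4(t^2a^2+b^2)}{(t^2+b^2)^2}.\]
For each $t$, the integrals in $s$ of these two fractions are $2$ and at most $8$, respectively. Hence $\int_{B_R}|K|\leq C\sqrt R$.
\end{example}

\section{Growth of the total curvature}\label{sec:K}

We assume $\tau=\frac12$ in the rest of the paper, except when rescaling.

\subsection{Curvature estimates}
Let $\sigma=\max\{\eta,\sqrt\eta\}$. We first show that small total curvature controls $\sigma$, by the point-selection method of Choi and Schoen~\cite{CS}. The gain over the Euclidean case is that $\eta$ decays like the \emph{square} of the inverse radius.

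If lengths are divided by $s$, then the ambient space becomes $\Nil(\tau)$ with $\tau=s/2$. Put $M=\max\{1,2\tau\}$ and $\zeta=2\tau\nu$. The condition $\sigma=1/s$ becomes $M\eta=1$, and $\sigma\leq2/s$ implies $M\eta\leq4$. By Lemma~\ref{lem:S}, the latter gives
\begin{equation}\label{eq:scaled}
\zeta^2\leq8,\qquad|\nabla\zeta|\leq4,\qquad|K|\leq C.
\end{equation}

\begin{lemma}\label{lem:inj}
If $\sigma\leq2/s$ on $B_s(p)$, then $|K|\leq C/s^2$ on this ball, and the injectivity radius at $p$ is at least $cs$.
\end{lemma}

\begin{proof}
Rescale as above. In view of~\eqref{eq:scaled}, it suffices to exclude geodesic loops at $p$ of small length $\ell$. Let $\xi\in\R^3$ be the velocity of such a loop. By~\eqref{eq:conn}, the tangent part of $\xi'$ is $\zeta\xi_3J\xi$, and its normal part is $-\langle\xi,\df N(\xi)\rangle N$. Thus $|\xi'|\leq7$. As the loop is closed, $\int\xi_1=\int\xi_2=0$, so $|\xi_1|,|\xi_2|\leq7\ell$ and $|\xi_3|\geq\frac12$. Therefore,
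\[\frac\ell2\leq\Bigl|\int\xi_3\Bigr|=2\tau\Bigl|\oint y\,\df x\Bigr|\leq14\tau\ell^3\max|\xi_2|.\]
This is impossible for small $\ell$ if $\tau\leq5$. If $\tau>5$, then $|\nu|\leq\sqrt8/M<0.3$, and after a rotation we may assume $N_1(p)=0$. Along the loop, $|N_1|\leq4\ell/M$ and $|N_2|\geq\frac12$. Hence $\langle\xi,N\rangle=0$ gives $|\xi_2|\leq C/\tau$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:eps}
There is $\varepsilon_0>0$ such that $\int_{B_s(p)}|K|\leq\varepsilon_0$ implies $\sigma(p)\leq C/s$.
\end{lemma}

\begin{proof}
Suppose that $s\,\sigma(p)\geq2k$ with $k$ large, and let $p'$ maximize $(s-d(p,\cdot))\,\sigma$. Then $\sigma\leq2\sigma(p')$ on the ball of radius $k/\sigma(p')$ about $p'$, which lies in $B_s(p)$. After rescaling, $M\eta(p')=1$ and $M\eta\leq4$ on $B_k(p')$.

By~\eqref{eq:known}, $\Delta\zeta=(2K+\zeta^2)\zeta$. Multiply by $\zeta\varphi^4$, where $\varphi$ is a cutoff function in $B_k(p')$ with $\varphi=1$ on $B_1(p')$ and $|\nabla\varphi|\leq2/k$. Young's inequality, \eqref{eq:scaled} and~\eqref{eq:fiala} give
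\[\int_{B_1(p')}(|\nabla\zeta|^2+\zeta^4)\leq C\int\bigl(|K|\zeta^2\varphi^4+|\nabla\varphi|^4\bigr)\leq C(\varepsilon_0+k^{-2}).\]
If $\tau\leq5$, then $M\leq10$ and $q^2\leq|K|+|\nabla\zeta|$ by~\eqref{eq:K}. If $\tau>5$, then $|T|\geq\frac12$ and $Mq\leq2|\nabla\zeta|+\zeta^2$ by~\eqref{eq:dN}. In either case, the integral of $h=M^2q^2+\zeta^2$ over $B_1(p')$ is as small as we wish for small $\varepsilon_0$ and large $k$. Since $\Delta h\geq-Ch$, the mean value inequality, which applies by Lemma~\ref{lem:inj}, shows that $h(p')$ is small. This contradicts $1=M\eta\leq Mq+|\zeta|+\zeta^2$ at $p'$.
\end{proof}

\subsection{Choice of a closed curve}
Averaging over the curves $\Gamma_s$ would now prove Theorem~\ref{thm:K} with a logarithmic loss. To avoid it, we replace $r$ by a function that is nearly constant along the geodesics leaving the places where curvature concentrates.

\begin{proposition}\label{prop:curve}
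Let $R>0$ and $\mathcal K=1+\int_{B_{6R}}|K|$. There is a smooth Jordan curve $\Gamma\subset B_{2R}$ enclosing $B_{R/2}$ such that $\int_\Gamma(R\eta+1/R)\leq C\mathcal K$.
\end{proposition}

\begin{proof}
\emph{Step 1: a finite set.} For $p\in B_{5R}$, let $\rho(p)$ be the largest $s\leq R/30$ with $\int_{B_s(p)}|K|\leq\varepsilon_0$. By Lemmas~\ref{lem:eps} and~\ref{lem:inj}, we have $\eta+|K|\leq C\rho(p)^{-2}$ on $B_{c\rho(p)}(p)$, and the injectivity radius at $p$ is at least $c\rho(p)$. The function $\rho$ has a positive lower bound. Select a maximal disjoint family of balls $B_{\rho(p)}(p)$, going through the dyadic ranges of radii in increasing order. Let $P$ be the set of centers, and $u$ the distance to $P$. Each selected ball has total curvature $\varepsilon_0$ or area at least $cR^2$. By~\eqref{eq:fiala} and the selection rule,
\[\#P\leq C\mathcal K,\qquad u\leq3\rho\leq R/10\ \text{ on }B_{5R}.\]

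On $\Sigma\setminus P$, consider the metric $\hat g$ obtained by dividing lengths by $u$, with balls $\hat B$ and area element $\df\hat A=u^{-2}\df A$. Note that $\log u$ is $1$-Lipschitz for $\hat g$. There is a universal $\delta\in(0,\frac1{100})$ such that the balls $\hat B_{10\delta}(p)$, $p\in B_{4R}\setminus P$, are uniformly bi-Lipschitz to Euclidean disks.

\emph{Step 2: polar coordinates.} Let $\mathcal N=\{u\leq R/10\}$, so that $B_{5R}\subset\mathcal N\subset B_{6R}$. By~\eqref{eq:polar}, $\int_{\mathcal N}u^{-1}\df A\leq C\mathcal KR$. The measure $\Delta\log u$ has an atom $2\pi$ at each point of $P$, equals $(G/t)'\df t\,\df\theta$ elsewhere off the cut locus, and is nonpositive on the cut locus. Its positive part on $B_{5R}$ thus has mass at most $C\mathcal K$. Test it against a cutoff function of $B_{5R}$ that equals $1$ on $B_{4R}$ and has gradient at most $1/R$. This bounds the negative part too, so the measure $\mathfrak b=|K|\df A+|\Delta\log u|$ satisfies
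\begin{equation}\label{eq:b}
\mathfrak b(B_{4R}\setminus P)\leq C\mathcal K.
\end{equation}

Let $\Lambda\geq2$ be a constant, to be fixed below. For each $p$, choose a minimizing segment from $P$ to $p$. Let $\Pi(p)\in P$ be its origin, and $\Psi(p)$ its point at distance $u(p)/\Lambda$ from $\Pi(p)$. Then $\Pi\circ\Psi=\Pi$. Since $\df\hat A=(G/t)\frac{\df t}t\df\theta$, replacing $G/t$ by its value at $t/\Lambda$ and using~\eqref{eq:polar} gives
\begin{equation}\label{eq:Psi}
\int_{\mathcal N}h\circ\Psi\,\df\hat A\leq\int_{\mathcal N}h\,\df\hat A+\mathcal K\log\Lambda\,\sup h\qquad\text{for all measurable }h\geq0.
\end{equation}

\emph{Step 3: regular points.} Call $p\in B_{3R}\setminus P$ \emph{regular} if $\Psi(\hat B_\delta(p))\subset\hat B_{2\delta}(\Psi(p))$. Let $U(p)$ be the set of points joined to $p$ in $B_{4R}\setminus P$ by a curve of $\hat g$-length less than $1+\log\Lambda$. It contains the unit $\hat g$-neighborhood of the segment from $p$ to $\Psi(p)$. We claim that $p$ is regular if $\mathfrak b(U(p))\leq\varepsilon_1$, for some $\varepsilon_1=\varepsilon_1(\Lambda)>0$.

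Otherwise, take a sequence of counterexamples with $\mathfrak b(U(p))\to0$, scaled so that $u(p)=1$. On the above neighborhoods, the curvature and the injectivity radius are controlled by Step~1. So a subsequence converges in $C^{1,\alpha}$ to a flat metric $g$, and the distance functions converge uniformly to a function $u$ with $\Delta\log u=0$. Their gradients converge locally in $L^1$, because $\Delta\log u$ tends to zero in total variation. Thus the limit is smooth with $|\nabla u|=1$, and hence $\nabla^2(u^2/2)=g$. The flow of $-u\nabla u$ therefore consists of homotheties, which preserve $\hat g$. The chosen segments converge to curves along which $u$ varies at unit speed, that is, to flow lines. So $\Psi$ converges on $\hat B_\delta(p)$ to the flow at time $\log\Lambda$, a contradiction.

Now $p'\in U(p)$ if and only if $p\in U(p')$, and these sets have $\hat g$-area bounded in terms of $\Lambda$. By Fubini's theorem and~\eqref{eq:b}, the non-regular points have $\hat g$-area at most $C_\Lambda\mathcal K$.

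\emph{Step 4: the function.} Let $\Phi=\min\{r\circ\Pi,2R\}$, so that $|\Phi-\min\{r,2R\}|\leq u$. On $B_{4R}\setminus P$, define
\[\omega(p)=\frac{\osc_{\hat B_\delta(p)}\Phi}{u(p)},\qquad\bar\omega(p)=\int_{\hat B_{3\delta}(p)}\omega\,\df\hat A.\]
The function $\omega$ vanishes near $P$ and outside $B_{3R}$, and we extend both functions by zero. They are bounded by $C$, and $\int\bar\omega\,\df\hat A\leq C\int\omega\,\df\hat A<\infty$. Any point of $\hat B_{2\delta}(p)$ is joined to $p$ by four steps of $\hat g$-length less than $\delta/2$. The increment of $\Phi$ in one step is at most $u\omega$ evaluated anywhere within $\hat g$-distance $\delta/2$ of its starting point. Hence $\osc_{\hat B_{2\delta}(p)}\Phi\leq Cu(p)\bar\omega(p)$.

Since $\Phi\circ\Psi=\Phi$ and $u\circ\Psi=u/\Lambda$, it follows that $\omega\leq\frac C\Lambda\,\bar\omega\circ\Psi$ at regular points. By~\eqref{eq:Psi} and Step~3,
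\[\int\omega\,\df\hat A\leq\frac C\Lambda\int\omega\,\df\hat A+C_\Lambda\mathcal K,\]
where $C$ does not depend on $\Lambda$. Fixing $\Lambda=2+2C$, we obtain $\int\omega\,\df\hat A\leq C\mathcal K$.

Finally, take a smooth partition of unity $\{\chi_i\}$ subordinate to balls $\hat B_{\delta/2}(p_i)$ of bounded overlap, with $|\nabla\chi_i|\leq C/u$. The function $\tilde\Phi=\sum\chi_i\Phi(p_i)$ is locally constant near $P$, so it is smooth on $B_{3R}$. It satisfies $|\nabla\tilde\Phi|\leq C\omega$ and $|\tilde\Phi-\min\{r,2R\}|\leq R/5$. By the coarea formula, it has a regular value $s\in(R,3R/2)$ with $\int_{\{\tilde\Phi=s\}}u^{-2}\leq C\mathcal K/R$. This level set lies in $B_{2R}$ and separates $B_{R/2}$ from infinity, so one of its components encloses $B_{R/2}$. We conclude because $\eta+R^{-2}\leq Cu^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
For $R\geq2$, Propositions~\ref{prop:key} and~\ref{prop:curve} give $c_0\sqrt R\leq C(1+\int_{B_{6R}}|K|)$. The last assertion was proved in Example~\ref{ex}.
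\end{proof}

\section{Area estimates}\label{sec:A}

Without control of $|K|$, we have to estimate $\eta$ in terms of the area. We first do so in regions where $N$ omits many horizontal directions, and then show that such regions exist. We will use the iteration lemma~\cite[Lem.~1.1]{GG}: if a bounded function $X\geq0$ satisfies $X(s)\leq\frac12X(s')+B(s'-s)^{-k}$ for all $a\leq s<s'\leq b$, then $X(a)\leq C_kB(b-a)^{-k}$.

\subsection{An integral estimate}
Where $\nu=0$, the differential $\df N=S$ is either zero or orientation-reversing. Sard's theorem for the longitude of $N$ then shows that almost every $e\in\Sp^1$ is a regular value of $N$, and all its preimages have the same sign. The next result combines this fact, in the spirit of Ahlfors' theory of covering surfaces~\cite{Ahl}, with a truncated variant of the subharmonicity of $-\log\nu$ used in~\cite{Man26}.

\begin{proposition}\label{prop:int}
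Let $\varphi\geq0$ be Lipschitz with compact support. Assume that $\sum_{N(p)=e}\varphi(p)\leq d$ for all $e$ in a set $Z\subset\Sp^1$ of length at least $\theta>0$. Then, for all $t>0$,
\[\frac{1}{\log(3+1/t)}\int\varphi\eta+\frac1{t^2}\int_{\{|\nu|\leq t\}}\varphi\eta^2\leq C_\theta\Bigl(t^2\!\int\varphi+\frac dt+\int\Bigl(t+\frac\eta t\Bigr)|\nabla\varphi|\Bigr).\]
\end{proposition}

\begin{proof}
Put $\varepsilon=1/\log(3+1/t)$, and define functions of $\nu\in[-1,1]$ by
\[k=\Bigl(\frac t{\max\{t,|\nu|\}}\Bigr)^\varepsilon\in[\tfrac13,1],\qquad\gamma=k\nu,\qquad\beta=\frac k{\max\{t,|\nu|\}^2}.\]
By~\eqref{eq:dN}, $-\det\df N=\eta(\eta-\nu^2)$. Since $\Delta v=\nu$ and $\gamma'\geq0$, almost everywhere
\[W:=-\beta\det\df N+\dv(\gamma\nabla v)\geq\beta\eta(\eta-\nu^2)+\gamma\nu-\gamma'\eta.\]
If $|\nu|>t$, the right-hand side equals $k\bigl((\eta-\nu^2)^2/\nu^2+\varepsilon\eta\bigr)$. If $|\nu|\leq t$, it is at least $\eta^2/t^2-2\eta\geq\eta+\eta^2/(4t^2)-3t^2$. It thus suffices to bound $\int\varphi W$ from above. The divergence term contributes at most $\int|\nu||\nabla\varphi|\leq\int(t+2\eta/t)|\nabla\varphi|$.

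The other term equals $\int_{\Sp^2}\beta(\xi_3)\,\mathsf n(\xi)\,\df\xi$ by the area formula, where
\[\mathsf n(\xi)=-\sum_{N(p)=\xi}\varphi(p)\operatorname{sign}\det\df N_p.\]
For every smooth $1$-form $\alpha$ on $\Sp^2$, we have $\int\mathsf n\,\df\alpha=\int\df\varphi\wedge N^*\alpha$. So $\mathsf n$ has bounded variation, with total variation at most $V=\int\eta|\nabla\varphi|$. Let $\bar{\mathsf n}$ be its mean. By the Poincar\'e and trace inequalities, $\mathsf n-\bar{\mathsf n}$ has $L^1$-norm at most $CV$ on $\Sp^2$, and so does its trace on each parallel of height in $[-\frac12,\frac12]$. As $\mathsf n$ is continuous at regular values, its trace on the equator is at most $d$ almost everywhere in $Z$. Hence $\bar{\mathsf n}\leq d+CV/\theta$. Finally, $\int_{-1}^1\beta\leq4/t$, and $\beta\leq4/t$ where $|\nu|\geq\frac12$. Therefore, $\int\beta\mathsf n\leq C_\theta(d+V)/t$.
\end{proof}

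\begin{corollary}\label{cor:ann}
Assume that $\Sigma$ is not a vertical plane. Let $\Omega=\{a<r<a+w\}$, where $a\geq2$ and $a+w\leq R$. If $N(\Omega)$ omits a subset of $\Sp^1$ of length at least $\theta>0$, then
\[\area(\Omega)\geq\frac{c\,w^3}{\sqrt R\,(\log R)^3},\qquad c=c(\Sigma,o,\theta)>0.\]
\end{corollary}

\begin{proof}
Let $X(s)$ be the integral of $\eta$ over $\{|r-a-\frac w2|<s\}$, for $\frac w4\leq s\leq\frac w2$. Given $s<s'$, apply Proposition~\ref{prop:int} to a linear cutoff function between the corresponding annuli, with $d=0$ and $t=C'\log(3+R)/(s'-s)$. For $C'$ large in terms of $\theta$, we get
\[X(s)\leq\tfrac12X(s')+C_\theta(\log R)^3\area(\Omega)(s'-s)^{-2}.\]
By iteration, $X(w/4)\leq C_\theta(\log R)^3\area(\Omega)/w^2$. The coarea formula gives a curve $\Gamma_s$ with $\int_{\Gamma_s}(R\eta+1/R)\leq C_\theta(\log R)^3R\area(\Omega)/w^3$. Now apply Proposition~\ref{prop:key}.
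\end{proof}

\subsection{Counting vertical points}
Write $\mathcal A=\area(B_R)$ and $I(s)=\int_{B_s}\eta$. Let $D(s)$ be the least integer $d\geq0$ such that $\#(N^{-1}(e)\cap B_s)\leq d$ for all $e$ in a subset of $\Sp^1$ of length at least $\pi$. It is finite and non-decreasing. We estimate it by a quantitative form of Rad\'o's argument~\cite{Rado}: tangencies with vertical planes force oscillations on the boundary.

\begin{lemma}\label{lem:count}
Let $0<s<s'\leq R$, $w=s'-s$, and $M=2+R+w^{-1}+\mathcal A+D(s')+I(s')$. Then
\[D(s)\leq C\log M\,\Bigl(\frac{\mathcal A}{w^2}+\frac{I(s')}w\Bigr).\]
\end{lemma}

\begin{proof}
For $e\in\Sp^1$, let $y_e=\langle\pi,e\rangle$ and $h_e=|\nabla y_e|=(1-\langle N,e\rangle^2)^{1/2}$. Given a small $\delta>0$, call $\varsigma\in[s,s+\frac w2]$ \emph{bad} for $e$ if $\min_{\Gamma_\varsigma}h_e<\delta$.

\emph{Step 1: choice of $e$.} If $\varsigma$ is bad for $e$, the curve $N(\Gamma_\varsigma)$ passes within $2\delta$ of $e$ or $-e$. Consider a maximal $8\delta$-separated set of points of $\Sp^1$ within $2\delta$ of this curve. If it has more than one element, the disks of radius $4\delta$ about its points are disjoint, and each contains an arc of the curve of length $2\delta$. Hence, for fixed $\varsigma$, these $e$ form a set of length at most $C\delta+C\int_{\Gamma_\varsigma\cap\{|\nu|\leq4\delta\}}\eta$.

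Proposition~\ref{prop:int}, with $t=4\delta$ and $d=D(s')$, bounds the integral of $\eta^2$ over $B_{s+w/2}\cap\{|\nu|\leq4\delta\}$ by $C\delta M^2$. By the coarea formula and the Cauchy--Schwarz inequality, the bad pairs $(e,\varsigma)$ have measure at most $C(\delta w+\delta^{1/2}M^{3/2})$. This is less than $w/16$ if we take $\delta=cM^{-5}$.

On the other hand, $|\nabla h_e|\leq\eta$, and $\int_{\Sp^1}\df e/\max\{h_e,\delta\}\leq C\log(1/\delta)$ at every point. Chebyshev's inequality yields a set of directions $e$, of length at least $\pi$, such that $\pm e$ are regular values of $N$, the bad $\varsigma$ have measure at most $w/16$, and
\begin{equation}\label{eq:logh}
\int_{B_{s'}\cap\{h_e\geq\delta\}}|\nabla\log h_e|\leq C\,I(s')\log M.
\end{equation}
Fix such an $e$. It suffices to bound the number $d$ of critical points of $y_e$ in $B_s$, and we may assume $d\geq1$.

\emph{Step 2: separatrices.} At a critical point of $y_e$, we have $N=\pm e$ and the Hessian is $\mp S$, so the point is a nondegenerate saddle. On a compact disk containing $B_{s'}$, perturb $\nabla y_e$ slightly, away from the saddles, so that no orbit joins two of them~\cite{Smale}. We can ensure that $y_e$ increases along orbits at rate at least $h_e/2$ per unit length. The four separatrices of each saddle then leave the disk, and they are pairwise disjoint.

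Stop the separatrices of our $d$ saddles when they first meet $\Gamma_\varsigma$. We obtain $d$ disjoint crosses, which divide the interior of $\Gamma_\varsigma$ into $3d+1$ regions. Each cross touches four regions, so at least $2(3d+1)-4d>2d$ regions touch only one cross. Hence $\Gamma_\varsigma$ contains $2d$ arcs with disjoint interiors, each joining the ends of an ascending and a descending separatrix of a single saddle.

For the $j$-th ascending separatrix, $1\leq j\leq2d$, let $a_j(\varsigma)\leq2R$ be the increment of $y_e$ along it, and $h_j(\varsigma)$ the value of $h_e$ at its end. The curves $\Gamma_\varsigma$ are nested and $r$ is $1$-Lipschitz, so $a_j$ is increasing and $a_j'\geq h_j/2$ almost everywhere. Thus $a_j\geq\delta w/16$ on $[s+\frac w4,s+\frac w2]$, and the integral of $a_j'/a_j$ over this interval is at most $C\log M$. By~\eqref{eq:logh}, the interval contains a value $\varsigma$, not bad, such that
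\[\operatorname{length}(\Gamma_\varsigma)\leq\frac{C\mathcal A}w,\qquad\int_{\Gamma_\varsigma}|\nabla\log h_e|\leq\frac{CI(s')\log M}w,\qquad\sum_j\frac{h_j}{a_j}\leq\frac{Cd\log M}w.\]
All but at most $d/2$ indices satisfy $h_j/a_j\leq2C\log M/w$. Each separatrix borders at most two arcs, so at least $d$ of our arcs correspond to such an index $j$. Along each of these arcs, $y_e$ varies by at least $a_j$. Either $h_e\leq2h_j$ on the arc, whose length is then at least $cw/\log M$, or $\log h_e$ varies on it by at least $\log2$. Summing over the arcs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Under the hypothesis of (b), there is a ball outside which $N$ omits a subset of $\Sp^1$ of positive length. Item (b) follows from Corollary~\ref{cor:ann} with $a=w=R/2$.

As for (a), let $R\geq8$ and $n=1+\mathcal A/R^2$. We may assume $n\leq\sqrt R$, for there is nothing to prove otherwise. Define $X(s)=1+D(s)+I(s)/R$. For $R/2\leq s<s'\leq R$, put $\lambda=R/(s'-s)$. Apply Proposition~\ref{prop:int} to a linear cutoff function between $B_s$ and $B_{s'}$, with $d=D(s')$ and $t=(X(s')/(nR^2))^{1/3}\geq1/R$. This gives
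\[I(s)\leq C\lambda\log R\;X(s')^{2/3}(nR^2)^{1/3}\leq C\lambda R\,X(s')^{2/3}.\]
Use this bound also at the midpoint of $[s,s']$, and Lemma~\ref{lem:count} on the first half of this interval. For $0<\varepsilon\leq\frac1{12}$, Young's inequality yields
\[X(s)\leq C\lambda^2\log\bigl(R\lambda X(s')\bigr)\bigl(n+X(s')^{2/3}\bigr)\leq\tfrac12X(s')+C_\varepsilon\lambda^{12}R^{4\varepsilon}n.\]
By iteration, $d:=1+D(R/2)\leq C_\varepsilon R^{4\varepsilon}n$.

Let $Z\subset\Sp^1$ be a set of length $\pi$ whose points have at most $d$ preimages in $B_{R/2}$. Divide $\{R/4<r<R/2\}$ into $8d$ annuli of width $w=R/(32d)$. At most $2d$ of them have a Gauss image covering more than half of $Z$, and at most $4d$ of them have area greater than $\mathcal A/(4d)$. Corollary~\ref{cor:ann}, applied to one of the others with $\theta=\pi/2$, gives
\[\mathcal A\geq\frac{c\,R^{5/2}}{d^2(\log R)^3}\]
with $c=c(\Sigma,o)$. Consequently, $n^3\geq c'R^{1/2-8\varepsilon}(\log R)^{-3}$, where $c'>0$ does not depend on $R$. Since $\varepsilon$ is arbitrarily small, item (a) follows.
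\end{proof}

\end{document}
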